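# Conformal Risk Control without Monotonicity: Exact Validity for Several Risks at Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal risk control bounds the expected loss of a calibrated rule in finite samples, provided the loss is monotone in a scalar parameter. For general losses, existing guarantees either lower the target level by order $\sqrt{\log m/n}$ on a grid of $m$ rules, or depend on stability or smoothness constants. We show that neither is needed if the rule may be drawn at random and one rule is known to be strictly safe.

We give two procedures. Both control any number $k$ of bounded risks exactly, under exchangeability alone. $(i)$ Sequentially Frozen Control ($\mathsf{SFC}$) freezes each candidate rule before the observation that evaluates it. On a grid it leaves only $O\{(\log(mk)/n)^2\}$ of each risk budget unused, and it attains fast minimax rates for the cost. $(ii)$ Leave-one-out Frozen Control ($\mathsf{LFC}$) freezes a neighbourhood of a preliminary estimate. In smooth problems its excess cost is $\operatorname{tr}(H\Sigma)/(2n)+o(1/n)$, where $H$ is the Hessian of the Lagrangian and $\Sigma$ is the efficient covariance. We prove that this constant is optimal, and that exact validity has no asymptotic price.

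## 1 Introduction and Motivation

A fitted model is usually deployed through a rule $\theta\in\Theta$, such as a threshold, a vector of thresholds, or a post-processing map. On an observation $z$, the rule incurs losses $\ell(z,\theta)\in[0,1]^k$ and a cost $c(z,\theta)\in[0,1]$. Given calibration data $Z_1,\dots,Z_n$ and levels $\alpha\in(0,1)^k$, we want a rule $\widehat\theta$ with
$$
\mathbb E\,\ell_j(Z_{n+1},\widehat\theta)\le\alpha_j,\qquad j=1,\dots,k. \tag{1}
$$
A procedure is *valid* if (1) holds whenever $Z_1,\dots,Z_{n+1}$ are exchangeable. Among valid procedures we seek one of small expected cost.

Conformal risk control (CRC; Angelopoulos et al., 2024) achieves (1) for a loss that is monotone in a scalar parameter. Many losses are not of this kind. False discovery proportions and overlap scores in segmentation are not monotone in a threshold, and several constraints often pull a parameter in different directions. Angelopoulos et al. (2024) showed that CRC can then fail, and left finite-sample control of the original risk open. Later work obtains it by lowering the level. This raises the question studied here: **what does exact validity cost when the losses have no structure?**

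The difficulty is that a rule selected on the data has a bias of unknown sign and size. A margin covering the worst case is of order $n^{-1/2}$, whereas the statistical cost of choosing a rule is often of order $1/n$.

Our starting point is an idea of Paul, Kuchibhotla and Tchetgen Tchetgen (2025). To construct prediction sets from coarsened data, they freeze the non-monotone part of an estimating function at an independent preliminary estimate, and apply the conformal argument to what remains. A general loss has no monotone part. We therefore freeze the whole rule and leave free only the probability of using it, in which every loss is linear.

The first procedure repeats this step at every observation, so that each frozen rule compensates for the errors of its predecessors. The second freezes a small set of rules. This bounds the leave-one-out error of the plug-in solution on every data set, and a vanishing share of the first procedure then cancels that error.

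### 1.1 Notation and ingredients from duality

Inequalities between vectors are coordinatewise, and $Qh=\int h\,dQ$. The constant $\mathfrak C$ may change from line to line. All maps and selections are taken to be measurable.

A *mixture* $\pi$ is a finitely supported probability measure on $\Theta$, and $\ell(z,\pi)$ and $c(z,\pi)$ are averages under it. We identify a rule with its point mass. A procedure returns a mixture $\widehat\pi$ and deploys one draw $\widehat\theta\sim\widehat\pi$. The following assumption is in force throughout.

**Assumption 1 (Safe rule).** There are a known rule $\theta_0$ and a known $\gamma>0$ such that $\ell(z,\theta_0)\le b:=\alpha-\gamma\mathbf 1$ for all $z$.

Statements about efficiency concern i.i.d. data from a law $P$. Put $R(\pi)=P\ell(\cdot,\pi)$ and $C(\pi)=Pc(\cdot,\pi)$, and define
$$
V(a)=\inf\{C(\pi):R(\pi)\le a\},\qquad \operatorname{Reg}(\widehat\pi)=\mathbb E\,C(\widehat\pi)-V(\alpha).
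$$
The excess cost $\operatorname{Reg}$ is thus measured against the best mixture, which is at least as good as the best single rule.

The function $V$ is convex, non-increasing, and finite near $\alpha$. Fix a subgradient $-\lambda$ of $V$ at $\alpha$, so that $\lambda\ge0$. The *Lagrangian gap*
$$
G(\pi)=C(\pi)+\lambda^\top\{R(\pi)-\alpha\}-V(\alpha)
$$
is nonnegative, and $G(\theta_0)\ge0$ gives $\|\lambda\|_1\le1/\gamma$. Every procedure satisfies
$$
\operatorname{Reg}(\widehat\pi)=\mathbb E\,G(\widehat\pi)+\lambda^\top\{\alpha-\mathbb E\,R(\widehat\pi)\}. \tag{2}
$$
For a valid procedure both terms are nonnegative. The first is the cost of learning, and the second is the cost of unused risk budget.

### 1.2 Related literature on non-monotone risk control

Learn then Test (Angelopoulos et al., 2025) handles arbitrary losses with high probability, through confidence margins. For control in expectation on a grid of $m$ rules, Aldirawi, Li and Guo (2026) lower the level by order $\sqrt{\log m/n}$. They prove that this order is sharp for the CRC selector, and note that their lower bound does not cover other procedures.

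Angelopoulos (2026) bounds the excess risk by a stability constant, which is $O(1/n)$ for Lipschitz losses under a crossing condition. Prinster et al. (2026) use Lipschitz continuity and replace-one stability. In both works, exact validity requires lowering the level by an amount that depends on such constants.

Joshi et al. (2025) control $k$ risks with a sequential threshold structure and leave $O(1/n)$ of each budget unused. For continuous scores their excess cost bound is $(\log n/n)^{1/(2\nu^k)}$, with $\nu\ge1$. For monotone losses, Bai and Ramdas (2026) recover unused budget, and Aldirawi and Guo (2026) treat overlapping groups. In convex stochastic optimization, Akhtar, Bedi and Rajawat (2020) obtain zero average violation with an $O(n^{-1/2})$ optimality gap.

Several of our ingredients are known. The level update in $\mathsf{SFC}$ resembles adaptive conformal inference (Gibbs and Candès, 2021; Feldman et al., 2023) and budget re-solving (Jasin and Kumar, 2012). Averaging the iterates is an online-to-batch conversion (Cesa-Bianchi et al., 2004). Mixtures are standard in constrained learning (Agarwal et al., 2018). Lemma 2 is a weighted form of the leave-one-out criterion in Angelopoulos (2026) and Bai and Ramdas (2026). Loss envelopes appear in Angelopoulos et al. (2024), and localization at a preliminary estimate in Kallus, Mao and Uehara (2024). The covariance $\Sigma$ comes from the asymptotic theory of stochastic programs (Shapiro, 1989; Duchi and Ruan, 2021).

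### 1.3 Contributions and Organization

1. We obtain exact validity for arbitrary bounded losses, parameter spaces and numbers of constraints, with no stability assumption (Theorem 2).
2. We show that the $\sqrt{\log m/n}$ correction is not intrinsic. With randomization, the unused budget is at most of the order of its fourth power (Theorem 1).
3. On finite classes we attain the minimax excess cost $(\log(mk)/n)^{\beta/2}$ simultaneously for all regularity exponents $\beta\in[1,2]$ (Theorem 4). For discontinuous threshold losses we obtain $O(1/n)$ (Corollary 1).
4. In smooth problems we determine the local minimax excess cost of valid procedures, including its constant. It equals the optimal Lagrangian gap of procedures that need not be valid at all (Theorem 5).

**Organization.** Section 2 introduces $\mathsf{SFC}$ on a finite grid. Section 3 adds $\mathsf{LFC}$ and gives the general guarantees. Sections 4 and 5 apply them, and Section 6 discusses limitations. All proofs are in the supplement.

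## 2 Motivating example: A finite grid of rules

Split the data into a pilot sample and $N\ge3$ further points, relabelled $Z_1,\dots,Z_N$. A *planner* is a function of the pilot sample and a level $a\ge b$. It either declines, or returns a mixture $\pi_a$ and a forecast $r_a\in[0,1]^k$ of its risk, with $r_a\le a$. The forecast may be wrong. Define
$$
W_t=\frac{(N-t)(N-t+1)}{N(N+1)},\qquad w_t=W_{t-1}-W_t=\frac{2(N-t+1)}{N(N+1)},\qquad \eta_t=\frac{w_t}{W_t}=\frac2{N-t}.
$$

**Algorithm 1: Sequentially Frozen Control ($\mathsf{SFC}$).**
*Input:* a planner, and a starting level $a_0\ge b$ determined by the pilot sample. The default is $a_0=\alpha$.

1. For $t=1,\dots,N-2$:
   - Stop if $a_{t-1}-\eta_t\mathbf 1\ge b$ fails, or if the planner declines at $a_{t-1}$.
   - Otherwise freeze the planner's output $(\pi_t,r_t)$ at level $a_{t-1}$. Then read $Z_t$ and set $a_t=a_{t-1}+\eta_t\{r_t-\ell(Z_t,\pi_t)\}$.
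2. With $\tau$ the number of completed steps, return $\widehat\pi=\sum_{t\le\tau}w_t\pi_t+W_\tau\theta_0$.

Step $t$ commits probability $w_t$ to a frozen mixture and charges it the loss on a fresh observation. The vector $a_t$ is the risk that the remaining probability $W_t$ can still afford.

Now let $|\Theta|=m$, $n\ge6$ and $N=\lfloor n/2\rfloor$. Write $\widehat R$ and $\widehat C$ for the pilot averages, and put
$$
\kappa_n=\sqrt{\log(2mk)/n}.
$$
The *equality planner* returns a mixture with $\widehat R(\pi_a)=a$ and the forecast $r_a=a$. It declines if there is no such mixture.

**Theorem 1 (No margin is needed).** $\mathsf{SFC}$ with the equality planner is valid. Suppose the data are i.i.d. and the convex hull of $\{R(\theta):\theta\in\Theta\}$ contains $\{a:\|a-\alpha\|_\infty\le2\rho\}$ for some $0<\rho\le\gamma/2$. Then, for a universal $\mathfrak C$ and every $j$,
$$
\alpha_j-\mathfrak C\left(\frac{\log(2mk)}{\rho^2n}\right)^2\le\mathbb E\,\ell_j(Z_{n+1},\widehat\theta)\le\alpha_j .
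$$

The proof is in Section S.1. The algorithm does not use $\rho$. For $k=1$, the condition says only that some rule has risk at least $\alpha+2\rho$.

By (2), unused budget translates directly into cost. On a monotone instance, the selector of Aldirawi, Li and Guo (2026) is ordinary CRC at a lowered level. Its excess cost is therefore at least of order $\lambda\sqrt{\log m/n}$, however regular the problem is. Table 1 summarizes the comparison.

| Method | Losses | Correction needed for (1) | Excess cost |
|---|---|---|---|
| Aldirawi et al. (2026) | arbitrary, $k=1$, grid | $\sqrt{\log m/n}$ | $\gtrsim\lambda\sqrt{\log m/n}$ on monotone instances |
| Angelopoulos (2026) | those admitting a stable algorithm | stability constant | depends on that constant |
| Joshi et al. (2025) | sequential thresholds | $O(1/n)$ | $O\{(\log n/n)^{1/(2\nu^k)}\}$ |
| $\mathsf{SFC}$ | arbitrary, any $k$ | none | $O(\kappa_n^\beta)$ under Assumption 3 |
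| $\mathsf{LFC}$ | arbitrary, any $k$ | none | $\operatorname{tr}(H\Sigma)/(2n)+o(1/n)$ under Assumption 4 |

*Table 1: Guarantees beyond a single monotone loss. The last two procedures are randomized.*

## 3 Risk control under general losses

The level in $\mathsf{SFC}$ fluctuates by a constant multiple of the plug-in error, so the analysis gives optimal rates but not optimal constants. The second procedure confines these fluctuations to a small share $\delta$ of the mixture.

Let $\Theta\subset\mathbb R^d$. For a probability measure $Q$ and $a\ge b$, let $\theta(Q,a)$ minimize $Qc(\cdot,\theta)$ subject to $Q\ell(\cdot,\theta)\le a$. Take $\theta(Q,a)=\theta_0$ if the minimum is not attained.

**Algorithm 2: Leave-one-out Frozen Control ($\mathsf{LFC}$).**
*Input:* a split $\mathcal D_0,\mathcal D_1,\mathcal D_2$ of sizes $n_0,n_1,N$, a radius $\zeta>0$, and a share $\delta\in(0,1)$. Put $u=\gamma\delta/6$, and require $n_1u^2\ge1$. Let $\widehat P_0$, $\widehat P_1$ and $\widehat P_{-i}$ be the empirical measures of $\mathcal D_0$, of $\mathcal D_1$, and of $\mathcal D_1$ without $Z_i$.

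1. Compute $\widetilde\theta=\theta(\widehat P_0,\alpha)$. Freeze the set $S=\{\theta\in\Theta:\|\theta-\widetilde\theta\|\le\zeta\}$ and the envelopes $\overline\ell_j(z)=\sup_{\theta\in S}\ell_j(z,\theta)$.
2. For $i\in\mathcal D_1$, let $\theta_i=\theta(\widehat P_{-i},\alpha)$ if this point lies in $S$, and $\theta_i=\widetilde\theta$ otherwise. With $\phi(x)=\min\{1,(2-x/u)_+\}$, set
$$
\phi_i=\phi\Big(\max_j\{\widehat P_{-i}\overline\ell_j-\alpha_j\}\Big),
$$
and let $\pi_i$ put mass $\phi_i$ on $\theta_i$ and mass $1-\phi_i$ on $\theta_0$.
3. Compute $\pi^{(1)}=n_1^{-1}\sum_i\pi_i$ and $U=n_1^{-1}\sum_i\ell(Z_i,\pi_i)-\alpha$.
4. Run $\mathsf{SFC}$ on $\mathcal D_2$ from $a_0=\alpha-(1-\delta)U/\delta$, with $\pi_a=\theta(\widehat P_1,a)$ and $r_a=\widehat P_1\ell(\cdot,\pi_a)$. Call the output $\pi^{(2)}$.
5. Return $\widehat\pi=(1-\delta)\pi^{(1)}+\delta\pi^{(2)}$.

The vector $U$ is an unbiased estimate of the excess risk of $\pi^{(1)}$, and step 4 cancels it. The frozen envelope ensures that $U$ is never too large to be cancelled.

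**Theorem 2 (Exact validity).** $\mathsf{SFC}$ with $a_0=\alpha$ is valid for every planner. $\mathsf{LFC}$ is well defined and valid. For i.i.d. data, $\mathsf{SFC}$ with $a_0=\alpha$ also satisfies
$$
\mathbb P\{R_j(\widehat\pi)>\alpha_j+x\}\le\exp(-3Nx^2/2),\qquad x>0.
$$

Neither guarantee involves the size of $\Theta$. The quality of the planner affects only efficiency.

**Assumption 2 (Accuracy of the planner).** Given the pilot sample, there are $\rho\in(0,1/2]$ and $\varepsilon\ge0$ with the following properties. First, $a_0-2\rho\mathbf 1\ge b$. Second, at every $a$ in the box $\|a-a_0\|_\infty\le\rho$, the planner does not decline and $\|r_a-R(\pi_a)\|_\infty\le\varepsilon$.

Define
$$
\Delta^2=\varepsilon^2+\frac{\log(2ek)}N,\qquad \Gamma(a)=G(\pi_a)+\lambda^\top(a-r_a).
$$
Here $\Gamma(a)$ adds the planner's Lagrangian gap to the value of the budget that it plans to leave unused.

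**Theorem 3 (Efficiency of $\mathsf{SFC}$).** Suppose the data are i.i.d. and Assumption 2 holds. The following hold conditionally on the pilot sample, with a universal $\mathfrak C$.

(i) If $a_0=\alpha$ and $r_a=a$ on the box, then $\alpha_j-\mathbb E R_j(\widehat\pi)\le\mathfrak C(\Delta/\rho)^4$ for every $j$.

(ii) If $\Gamma(a)\le\Gamma_0+L\|a-a_0\|_\infty^\beta$ on the box, with $\Gamma_0,L\ge0$ and $\beta\in(0,2]$, then
$$
\operatorname{Reg}(\widehat\pi)\le\lambda^\top(\alpha-a_0)+\Gamma_0+L(4\Delta)^\beta+\mathfrak C\{1+\|\lambda\|_1+|\lambda^\top(a_0-\alpha)|\}(\Delta/\rho)^4 .
$$

**Remark 1 (The safe rule).** For i.i.d. data, the proofs for $\mathsf{SFC}$ in Theorems 1 and 2 use only $R(\theta_0)\le b$. Strict safety cannot simply be dropped. Let $k=1$ and let the sample space be finite. Suppose some law of full support has $R(\theta_0)=\alpha$ and $R(\theta)>\alpha$ for all other rules. A valid procedure must return $\theta_0$ almost surely under this law, and hence on every sample.

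**Remark 2 (Removing the randomization).** If $\Theta$ is convex and $c,\ell$ are convex in $\theta$, the mean of $\widehat\pi$ is a single rule. By Jensen's inequality it is valid and costs no more than $\widehat\pi$.

## 4 Application: Finite classes and thresholds

Return to the setting of Section 2, and use the *cost planner*: $\pi_a$ minimizes $\widehat C(\pi)$ subject to $\widehat R(\pi)\le a$, and $r_a=\widehat R(\pi_a)$. This is a linear program.

Let $\pi^*$ attain $V(\alpha)$. Then $G(\pi^*)=0$. Define
$$
g_\theta=(c+\lambda^\top\ell)(\cdot,\theta)-(c+\lambda^\top\ell)(\cdot,\pi^*),\qquad
\omega(s)=\sup_{\|a-\alpha\|_\infty\le s}\{V(a)-V(\alpha)+\lambda^\top(a-\alpha)\},
$$
so that $Pg_\theta=G(\theta)$.

**Assumption 3 (Regularity at the resolution of the data).** For some $\beta\in[1,2]$ and $L\ge1$, all $s\le\gamma$ and all $\theta$,
$$
\omega(s)\le L(s\vee\kappa_n)^\beta,\qquad \operatorname{Var}(g_\theta)\le L\{G(\theta)\vee\kappa_n^\beta\}^{2-2/\beta}.
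$$

The first condition limits the curvature of $V$. The second is a Bernstein condition for the Lagrangian. Both always hold with $\beta=1$ and $L=(1+1/\gamma)^2$. Indeed, $|g_\theta|\le1+1/\gamma$, and moving mass $s/\gamma$ from $\pi^*$ to $\theta_0$ shows that $\omega(s)\le2s/\gamma$.

**Theorem 4 (Minimax excess cost).** $\mathsf{SFC}$ with the cost planner is valid, and under Assumption 3 it satisfies
$$
\operatorname{Reg}(\widehat\pi)\le\mathfrak C(L,\gamma)\left(\frac{\log(2mk)}n\right)^{\beta/2}.
$$
Conversely, let $m\ge\max(4,k)$ and $\kappa_n\le1$. There are a loss, a cost, and a set of laws satisfying Assumption 3 with $L=1$, on which every procedure has worst-case excess cost at least $\kappa_n^\beta/32$.

The procedure uses neither $\beta$ nor $L$. The lower bound is the usual one for learning without constraints. Thus enforcing up to $m$ constraints exactly does not change the minimax rate.

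The next result covers non-monotone losses with jumps, such as false discovery proportions over a bounded number of labels.

**Corollary 1 (Threshold losses).** Let $k=1$, $\Theta=[0,1]$ and $\theta_0=1$. Suppose $\ell(z,\cdot)$ is right-continuous with total variation at most $v$. Suppose also that $R$ is continuous and $R(0)>\alpha+2\rho$ for some $0<\rho\le\gamma/2$. Run $\mathsf{SFC}$ with $N=\lfloor n/2\rfloor$, $\pi_a=\inf\{\theta:\widehat R(\theta)\le a\}$ and $r_a=a$, declining if $a>1$. Then
$$
\alpha-\mathfrak Cn^{-2}\le\mathbb E\,\ell(Z_{n+1},\widehat\theta)\le\alpha .
$$
If $G(\theta)\le L\{R(\theta)-\alpha\}^2$ whenever $|R(\theta)-\alpha|\le2\rho$, then also $\operatorname{Reg}(\widehat\pi)\le\mathfrak C/n$. The constants depend only on $v,\rho,\gamma,L$.

## 5 Application: Smooth problems

Here $d$ and $k$ are fixed. The next assumption is the usual nondegeneracy of a nonlinear program, together with the absence of a duality gap. It requires neither monotonicity nor convexity.

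**Assumption 4 (Regular problem).** The set $\Theta\subset\mathbb R^d$ is compact, and $(c,\ell)$ is Lipschitz in $\theta$, uniformly in $z$. There are $\theta^*$ with $R(\theta^*)\le\alpha$ and $\lambda\ge0$ such that:

(a) On a closed ball $\mathcal B\subset\Theta$ centred at $\theta^*$, $(c,\ell)$ is three times continuously differentiable in $\theta$, with derivatives bounded uniformly in $z$.

(b) The point $\theta^*$ is the unique minimizer of $C+\lambda^\top R$ on $\Theta$, and $H=\nabla^2(C+\lambda^\top R)(\theta^*)$ is positive definite.

(c) The sets $\{j:R_j(\theta^*)=\alpha_j\}$ and $\{j:\lambda_j>0\}$ coincide. Calling this set $J$, the Jacobian $A=\nabla R_J(\theta^*)$ has full row rank.

For $x=(\theta,\nu)\in\mathcal B\times\mathbb R^J$, define
$$
F(z;x)=\begin{pmatrix}\nabla_\theta(c+\nu^\top\ell_J)(z,\theta)\\ \ell_J(z,\theta)-\alpha_J\end{pmatrix},\qquad K=\begin{pmatrix}H&A^\top\\A&0\end{pmatrix},\qquad x^*=(\theta^*,\lambda_J).
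$$
The matrix $K$ is invertible by (b) and (c). Let $\psi(z)$ consist of the first $d$ coordinates of $-K^{-1}F(z;x^*)$. Then $P\psi=0$, and we put $\Sigma=P\psi\psi^\top$.

We tune $\mathsf{LFC}$ by
$$
n_0=N=\lceil n^{9/10}\rceil,\qquad \zeta=n^{-1/4},\qquad\delta=n^{-1/5}.
$$
These choices are admissible for large $n$; for smaller $n$, use $\mathsf{SFC}$. A subscript $Q$ indicates that the data have law $Q$. Let $\mathcal Q_{n,T}$ be the set of laws within total variation distance $T/\sqrt n$ of $P$.

**Theorem 5 (Exact validity has no asymptotic price).** Suppose $P$ satisfies Assumption 4.

(i) $\mathsf{LFC}$ is valid under every exchangeable law, and for every $T<\infty$,
$$
\limsup_{n\to\infty}\ \sup_{Q\in\mathcal Q_{n,T}}n\operatorname{Reg}_Q(\widehat\pi)\le\tfrac12\operatorname{tr}(H\Sigma).
$$

(ii) Every sequence of procedures, valid or not, satisfies
$$
\lim_{T\to\infty}\liminf_{n\to\infty}\ \sup_{Q\in\mathcal Q_{n,T}}n\,\mathbb E_Q\,G_Q(\widehat\pi)\ge\tfrac12\operatorname{tr}(H\Sigma).
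$$
For valid procedures, the same bound holds with $\operatorname{Reg}_Q(\widehat\pi)$ in place of $\mathbb E_QG_Q(\widehat\pi)$.

**Remark 3 (Comparison with stability corrections).** By (2), leaving $s/n$ of an active budget unused adds $\lambda_js/n$ to the excess cost. A correction of order $1/n$ therefore misses the optimal constant unless it matches the actual bias to within $o(1/n)$. $\mathsf{LFC}$ cancels the bias without knowing it.

## 6 Discussion

Given one strictly safe rule, exact control of expected risks needs neither monotonicity nor a margin. It does not change the minimax rate on finite classes, or the leading constant in smooth problems.

The results have limits. Outside the convex case, the guarantee averages over the draw of $\widehat\theta$. Selective classification, with abstention as its only safe rule, falls under the obstruction in Remark 1. For discontinuous losses we prove the order $1/n$ but not a sharp constant. Finally, the tuning of $\mathsf{LFC}$ is asymptotic and was chosen to keep the proof short. We have not studied either procedure numerically.

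# Supplement

## S.1 Proof of Theorem 1

We use Theorems 2 and 3, whose proofs do not depend on this section, and a form of the cancellation law of Rådström (1952).

**Lemma 1.** Let $\Psi,\widehat\Psi$ be affine maps from a convex set $\mathcal K$ to $\mathbb R^k$, with $\|\Psi-\widehat\Psi\|_\infty\le\varepsilon$ on $\mathcal K$ and $\widehat\Psi(\mathcal K)$ closed. If $\Psi(\mathcal K)$ contains the $\|\cdot\|_\infty$-ball of radius $\varepsilon$ about $a$, then $a\in\widehat\Psi(\mathcal K)$.

*Proof.* Otherwise some $v$ with $\|v\|_1=1$ has $v^\top a>\sup_{\mathcal K}v^\top\widehat\Psi$. Choose $y\in\mathcal K$ with $\Psi(y)=a+\varepsilon\operatorname{sign}(v)$. Then $v^\top\widehat\Psi(y)\ge v^\top\Psi(y)-\varepsilon=v^\top a$, a contradiction. ∎

Validity is Theorem 2. Let $\varepsilon=\max_\theta\|\widehat R(\theta)-R(\theta)\|_\infty$. Hoeffding's inequality gives $\mathbb P(\varepsilon>x)\le2mk\,e^{-nx^2}$, and hence
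$$
\mathbb E\,\varepsilon^4\le\mathfrak C\kappa_n^4. \tag{E.1}
$$
If $\varepsilon\le\rho$, apply Lemma 1 to $R$ and $\widehat R$ on the set of mixtures. It shows that the planner does not decline when $\|a-\alpha\|_\infty\le\rho$. Assumption 2 then holds, and Theorem 3(i) bounds the conditional unused budget by $\mathfrak C(\varepsilon^4+\kappa_n^4)/\rho^4$. If $\varepsilon>\rho$, the unused budget is at most $1\le(\varepsilon/\rho)^4$. Taking expectations completes the proof. ∎

## S.2 Proof of Theorem 2

**Lemma 2.** For $i\le n$, let a weight $v_i\ge0$ and a mixture $\pi_i$ be functions of $(Z_l)_{l\le n,\,l\ne i}$. Suppose that, on every data set, $v_0:=1-\sum_{i=1}^nv_i\ge0$ and
$$
\sum_{i=1}^nv_i\,\ell(Z_i,\pi_i)+v_0b\le\alpha .
$$
Then $\sum_{i=1}^nv_i\pi_i+v_0\theta_0$ is valid.

*Proof.* Exchanging $Z_i$ and $Z_{n+1}$ preserves the joint law and leaves $(v_i,\pi_i)$ unchanged. Therefore $\mathbb E\,v_i\ell(Z_{n+1},\pi_i)=\mathbb E\,v_i\ell(Z_i,\pi_i)$. Sum over $i$ and use $\ell(Z_{n+1},\theta_0)\le b$. ∎

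**Validity of $\mathsf{SFC}$.** Since $W_t\eta_t=w_t$, each completed step satisfies
$$
w_t\ell(Z_t,\pi_t)+W_ta_t=W_{t-1}a_{t-1}-w_t(a_{t-1}-r_t).
$$
Summing, for $t\le\tau$,
$$
\sum_{s\le t}w_s\ell(Z_s,\pi_s)+W_ta_t=a_0-\sum_{s\le t}w_s(a_{s-1}-r_s). \tag{E.2}
$$
The stopping test and $r_t-\ell(Z_t,\pi_t)\ge-\mathbf 1$ give $a_t\ge b$ for all $t\le\tau$. Also $r_s\le a_{s-1}$. Thus, on every data set,
$$
\sum_{t\le\tau}w_t\ell(Z_t,\pi_t)+W_\tau b\le a_0. \tag{E.3}
$$
The weight $w_t\mathbf 1\{t\le\tau\}$ and the mixture $\pi_t$ depend only on the pilot sample and $Z_1,\dots,Z_{t-1}$. For $a_0=\alpha$, Lemma 2 applies, with weight zero on the pilot points.

For i.i.d. data, (E.3) gives
$$
R_j(\widehat\pi)-\alpha_j\le\sum_{t\le\tau}w_t\{R_j(\pi_t)-\ell_j(Z_t,\pi_t)\}.
$$
The summands are martingale differences in predictable intervals of length $w_t$, and $\sum_tw_t^2\le4/(3N)$. The Azuma–Hoeffding inequality gives the tail bound.

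**Validity of $\mathsf{LFC}$.** Let $\overline\phi=\phi(\max_j\{\widehat P_1\overline\ell_j-\alpha_j\})$. Deleting one point changes each $\widehat P_1\overline\ell_j$ by at most $1/n_1$, so $|\phi_i-\overline\phi|\le1/(n_1u)\le u$. Since $\theta_i\in S$ and $\ell(\cdot,\theta_0)\le\alpha$,
$$
U_j\le\frac1{n_1}\sum_i\phi_i\{\overline\ell_j(Z_i)-\alpha_j\}\le\overline\phi\,(\widehat P_1\overline\ell_j-\alpha_j)+u\le3u .
$$
The last step uses that $\phi$ vanishes on $[2u,\infty)$. Hence, on every data set,
$$
a_0\ge\alpha-(\gamma/2)\mathbf 1\ge b, \tag{E.4}
$$
and step 4 is well defined.

In Lemma 2, give weight $(1-\delta)/n_1$ to each point of $\mathcal D_1$, and weight $\delta w_t\mathbf 1\{t\le\tau\}$ to the $t$-th point of $\mathcal D_2$. No weight or mixture depends on its own observation. By (E.3), the sum in the lemma is at most $(1-\delta)(\alpha+U)+\delta a_0=\alpha$. ∎

## S.3 Proof of Theorem 3

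Condition on the pilot sample. Let $\sigma$ be the first $t\ge0$ at which $\|a_t-a_0\|_\infty>\rho$ or $N-t-1<2/\rho$.

For $t<\sigma$, the level $a_t$ lies in the box and $\eta_{t+1}\le\rho$, so step $t+1$ is completed. Hence $\sigma$ is well defined, $\sigma\le\tau$, and $\|a_\sigma-a_0\|_\infty\le2\rho$.

**Step 1: the level stays close to $a_0$.** For $t\le\sigma$, write
$$
a_t-a_0=\sum_{s\le t}\eta_s\{r_s-R(\pi_s)\}+M_t,\qquad M_t=\sum_{s\le t\wedge\sigma}\eta_s\{R(\pi_s)-\ell(Z_s,\pi_s)\}.
$$
Because $\eta_s\le1$, we have $\eta_s\le2\log(1+\eta_s)=2\log(W_{s-1}/W_s)$. Therefore
$$
\|a_t-a_0\|_\infty\le2\varepsilon\log(1/W_t)+\|M_t\|_\infty. \tag{E.5}
$$
The process $M$ is a martingale, and $\sum_{s\le t}\eta_s^2\le8/(N-t)$ for $t<N$. The maximal Azuma–Hoeffding inequality gives
$$
\mathbb P\Big(\max_{s\le t}\|M_s\|_\infty>x\Big)\le2k\exp\{-x^2(N-t)/4\}. \tag{E.6}
$$
Integrating, $\mathbb E\|M_t\|_\infty^2\le4\log(2ek)/(N-t)$. Since $w_t$ is proportional to $N-t+1$,
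$$
\sum_{t=1}^Nw_t\,\mathbb E\|M_{t-1}\|_\infty^2\le\frac{8\log(2ek)}N .
$$
This is where the decreasing weights matter: equal weights would cost a factor $\log N$. Moreover,
$$
\sum_{t=1}^Nw_t\log^2(1/W_{t-1})\le\int_0^1\log^2(1/x)\,dx=2.
$$
Combining these bounds with (E.5),
$$
\mathbb E\sum_{t\le\sigma}w_t\|a_{t-1}-a_0\|_\infty^2\le16\Delta^2. \tag{E.7}
$$

**Step 2: little weight remains at time $\sigma$.** By (E.5), at least one of the following holds:

- $N-\sigma<3/\rho$;
- $W_\sigma<e^{-\rho/(4\varepsilon)}$;
- $\|M_\sigma\|_\infty>\rho/2$.

Let $Y=(N-\sigma)\mathbf 1\{\|M_\sigma\|_\infty>\rho/2\}$. By (E.6), $\mathbb P(Y\ge i)\le2ke^{-\rho^2i/16}$ for integers $i\ge1$. Hence $\mathbb EY^2\le\mathfrak C\log^2(2ek)/\rho^4$. Using $W_t\le2(N-t)^2/N^2$ and $e^{-x}\le24/x^4$,
$$
\mathbb EW_\sigma\le\frac{18}{\rho^2N^2}+e^{-\rho/(4\varepsilon)}+\frac{2\,\mathbb EY^2}{N^2}\le\mathfrak C(\Delta/\rho)^4. \tag{E.8}
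$$

**Step 3: risk and cost.** The event $\{t\le\sigma\}$ is determined before $Z_t$ is read. Taking expectations in (E.2) at time $\sigma$ therefore gives
$$
\mathbb E\sum_{t\le\sigma}w_tR(\pi_t)=a_0-\mathbb E\sum_{t\le\sigma}w_t(a_{t-1}-r_t)-\mathbb E\,W_\sigma a_\sigma. \tag{E.9}
$$
In case (i), the sum on the right vanishes and $a_\sigma\le2\cdot\mathbf 1$. The left side is at most $\mathbb ER(\widehat\pi)$, because losses are nonnegative. Now (E.8) proves (i).

For (ii), note that $C(\widehat\pi)\le\sum_{t\le\sigma}w_tC(\pi_t)+W_\sigma$. Substitute $C(\pi_t)=V(\alpha)+G(\pi_t)-\lambda^\top\{R(\pi_t)-\alpha\}$, and use (E.9) and $V(\alpha)\ge0$. This gives
$$
\operatorname{Reg}(\widehat\pi)\le\lambda^\top(\alpha-a_0)+\mathbb E\sum_{t\le\sigma}w_t\Gamma(a_{t-1})+\mathbb E\,W_\sigma\{1+\lambda^\top(a_\sigma-\alpha)\}.
$$
By (E.7) and Jensen's inequality, the second term is at most $\Gamma_0+L(4\Delta)^\beta$. The third is bounded by (E.8) and $\|a_\sigma-a_0\|_\infty\le1$. ∎

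## S.4 Proof of Theorem 4

**Upper bound.** Validity is Theorem 2. We may assume $\kappa_n\le1$, since $\operatorname{Reg}\le1$. Let $\widehat P$ be the pilot empirical measure, and let $\varepsilon$ be as in Section S.1. Define an offset term, in the spirit of Liang et al. (2015), by
$$
\xi=\max_\theta\big\{|(\widehat P-P)g_\theta|-G(\theta)/2\big\}_+ .
$$
By linearity, every mixture satisfies
$$
\tfrac12G(\pi)-\xi\le\widehat Pg_\pi\le\tfrac32G(\pi)+\xi. \tag{E.10}
$$

Suppose $\varepsilon\le\gamma/2$ and $\|a-\alpha\|_\infty\le\gamma/2$, and put $s=\|a-\alpha\|_\infty+\varepsilon\le\gamma$. We claim that
$$
\Gamma(a)\le3\omega(s)+4\xi. \tag{E.11}
$$
Consider the closed convex set
$$
\mathcal K=\{(\pi,y):y\in\mathbb R^k_+,\ G(\pi)+\lambda^\top y\le\omega(s)\}.
$$
For $\|a'-\alpha\|_\infty\le s$, let $\pi$ attain $V(a')$ and put $y=a'-R(\pi)$. Then $G(\pi)+\lambda^\top y=V(a')-V(\alpha)+\lambda^\top(a'-\alpha)\le\omega(s)$. So the image of $\mathcal K$ under $(\pi,y)\mapsto R(\pi)+y$ contains the ball of radius $\varepsilon$ about $a$. Its image under $(\pi,y)\mapsto\widehat R(\pi)+y$ is closed, because the mixtures form a compact set.

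By Lemma 1, some $(\pi',y')\in\mathcal K$ has $\widehat R(\pi')+y'=a$. This $\pi'$ is feasible for the planner, so $\widehat C(\pi_a)\le\widehat C(\pi')$. Equivalently,
$$
\widehat Pg_{\pi_a}+\lambda^\top(a-r_a)\le\widehat Pg_{\pi'}+\lambda^\top y'.
$$
Applying (E.10) to both sides gives $\frac12\Gamma(a)-\xi\le\frac32\omega(s)+\xi$, which is (E.11).

Assumption 3 now yields
$$
\Gamma(a)\le4\xi+6L(\varepsilon+\kappa_n)^\beta+6L\|a-\alpha\|_\infty^\beta.
$$
Apply Theorem 3(ii) with $\rho=\gamma/2$ when $\varepsilon\le\gamma/2$. Otherwise use the trivial bound $1\le(2\varepsilon/\gamma)^4$. With (E.1), we obtain $\operatorname{Reg}(\widehat\pi)\le4\,\mathbb E\xi+\mathfrak C\kappa_n^\beta$.

It remains to bound $\mathbb E\xi$. Put $p=2(x+\log2m)/n$ and $\overline G(\theta)=G(\theta)\vee\kappa_n^\beta$. By Bernstein's inequality and a union bound, with probability at least $1-e^{-x}$, all $\theta$ satisfy
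$$
|(\widehat P-P)g_\theta|\le\sqrt{2Lp}\;\overline G(\theta)^{1-1/\beta}+\mathfrak Cp\le\tfrac12\overline G(\theta)+2(2Lp)^{\beta/2}+\mathfrak Cp .
$$
The second inequality follows by considering whether $\overline G(\theta)^{1/\beta}$ exceeds $2\sqrt{2Lp}$. Hence $\xi\le\mathfrak C(\kappa_n^\beta+p^{\beta/2}+p)$ on this event. Integrating over $x$ gives $\mathbb E\xi\le\mathfrak C\kappa_n^\beta$.

**Lower bound.** Take $z\in\{0,1\}^\Theta$, $\ell\equiv0$ and $c(z,\theta)=\kappa_n^{\beta-1}z_\theta$. Under $P_\theta$, the coordinates are independent Bernoulli variables of mean $1/2$, except that $z_\theta$ has mean $1/2-\kappa_n/8$. Then $\lambda=0$, $\omega(s)=0$ for $s\le\gamma$, and every $g_{\theta'}$ has variance at most $\kappa_n^{2\beta-2}$. So Assumption 3 holds with $L=1$.

The Kullback–Leibler divergence of $P_\theta^n$ from the uniform law is at most $n\kappa_n^2/16\le(3/16)\log m$. By Fano's inequality, for some $\theta$ we have $\widehat\theta\ne\theta$ with probability at least $1-3/16-\log2/\log m\ge1/4$. Each such error costs $\kappa_n^\beta/8$. ∎

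## S.5 Proof of Corollary 1

We use the following consequence of van der Vaart and Wellner (1996, Theorem 2.14.9). Let $\mathcal F$ be a uniformly bounded, pointwise measurable class whose $L_2$ covering numbers are polynomial, uniformly over probability measures. Write $\|\mu\|_{\mathcal F}=\sup_{h\in\mathcal F}|\mu h|$. The empirical measure $\widehat Q$ of $n$ draws from any law $Q$ satisfies
$$
\mathbb P(\|\widehat Q-Q\|_{\mathcal F}>x)\le\mathfrak Ce^{-nx^2/\mathfrak C}, \tag{E.12}
$$
where $\mathfrak C$ depends only on the uniform bound and the covering constants.

By the Jordan decomposition, $\ell(z,\theta)-\ell(z,0)$ is a difference of two functions that are non-decreasing in $\theta$ and bounded by $v$. Each generates a pointwise ordered, hence VC-subgraph, class. Thus (E.12) applies, and $\varepsilon=\sup_\theta|\widehat R(\theta)-R(\theta)|$ satisfies $\mathbb E\varepsilon^4\le\mathfrak C/n^2$.

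Suppose $\varepsilon\le\rho$ and $|a-\alpha|\le\rho$. Then $\widehat R(0)>a\ge\widehat R(1)$. By right-continuity, $\pi_a>0$ and $\widehat R(\pi_a)\le a$. Also $R(\theta)>a-\varepsilon$ for $\theta<\pi_a$. Continuity of $R$ gives $|R(\pi_a)-a|\le\varepsilon$, which is Assumption 2.

Under the additional condition, $\Gamma(a)=G(\pi_a)\le2L\varepsilon^2+2L(a-\alpha)^2$. Both claims now follow from Theorems 2 and 3, using the bound $1\le(\varepsilon/\rho)^4$ when $\varepsilon>\rho$. ∎

## S.6 Proof of Theorem 5

Let $\mathcal F$ consist of the coordinates of $(c,\ell)(\cdot,\theta)$ for $\theta\in\Theta$, together with their first and second partial derivatives for $\theta\in\mathcal B$. This class is bounded and is Lipschitz in a bounded finite-dimensional parameter, so (E.12) applies. Write $\|y\|_H^2=y^\top Hy$. Constants may now depend on the problem.

Call $(Q,a)$ *admissible* if $\|Q-P\|_{\mathcal F}\le\rho_0$, $|a_j-\alpha_j|\le\rho_0$ for $j\in J$, and $a_j\ge\alpha_j-\rho_0$ for $j\notin J$. Put $\theta_Q=\theta(Q,\alpha)$. The next lemma is a standard perturbation result, which we prove in the uniform form that we need.

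**Lemma 3.** There are $\rho_0\in(0,\gamma]$, $c_0>0$ and a ball $\mathcal B_0\subset\mathcal B$ about $\theta^*$ such that the following hold for admissible pairs.

(a) The rule $\theta(Q,a)$ lies in $\mathcal B_0$ and is the unique optimum among all mixtures. Its multiplier is supported on $J$. The constraints in $J$ hold with equality, and $Q\ell_j(\cdot,\theta(Q,a))\le\alpha_j-2\rho_0$ for $j\notin J$.

(b) $\|\theta(Q',a')-\theta(Q,a)\|\le\mathfrak C(\|Q'-Q\|_{\mathcal F}+\|a'_J-a_J\|)$.

(c) $\theta_{Q'}-\theta_Q=(Q'-Q)\psi+O\{\|Q'-Q\|_{\mathcal F}(\|Q-P\|_{\mathcal F}+\|Q'-P\|_{\mathcal F})\}$.

(d) Outside $\mathcal B_0$ we have $G_Q\ge c_0$. On $\mathcal B_0$ we have $G_Q(\theta)\ge\frac14\|\theta-\theta_Q\|_H^2$ and
$$
G_Q(\theta)=\tfrac12\|\theta-\theta_Q\|_H^2\,\{1+O(\|\theta-\theta_Q\|+\|Q-P\|_{\mathcal F})\}.
$$

*Proof.* Let $\Phi_{Q,a}(x)=QF(\cdot;x)-(0,a_J-\alpha_J)$. Then $\Phi_{P,\alpha}(x^*)=0$, and the Jacobian of $\Phi_{Q,a}$ is
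$$
D\Phi_{Q,a}(x)=K+O(\|x-x^*\|+\|Q-P\|_{\mathcal F}).
$$
Choose a small radius $r_0$, and then $\rho_0$, so that whenever $\|x-x^*\|\le2r_0$:

- $\|I-K^{-1}D\Phi_{Q,a}(x)\|\le1/2$;
- the upper left block of $D\Phi_{Q,a}(x)$ dominates $H/2$;
- $\nu>0$.

Shrink $\rho_0$ so that $\|K^{-1}\Phi_{Q,a}(x^*)\|\le r_0/2$. Then $x\mapsto x-K^{-1}\Phi_{Q,a}(x)$ is a contraction of the closed ball of radius $r_0$ about $x^*$. Let $x(Q,a)$ be its fixed point. Two such fixed points $x=x(Q,a)$ and $x'=x(Q',a')$ satisfy
$$
\|x'-x\|\le2\|K^{-1}(\Phi_{Q',a'}-\Phi_{Q,a})(x)\|\le\mathfrak C(\|Q'-Q\|_{\mathcal F}+\|a'_J-a_J\|). \tag{E.13}
$$

Let $\mathcal B_0$ be the closed ball of radius $r_0$ about $\theta^*$, and write $x(Q,a)=(\theta,\nu)$. The Lagrangian $Q(c+\nu^\top\ell_J)$ is stationary at $\theta$, and its Hessian dominates $H/2$ on $\mathcal B_0$. By compactness and Assumption 4(b), $C+\lambda^\top R$ exceeds its minimum by some $2c_0>0$ outside $\mathcal B_0$. By (E.13), the two Lagrangians differ uniformly by $O(\rho_0)$.

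After shrinking $\rho_0$ again, $\theta$ is therefore the unique global minimizer of $Q(c+\nu^\top\ell_J)$, with a margin $c_0$ outside $\mathcal B_0$. The constraints outside $J$ have the stated slack, by continuity. Those in $J$ are equalities because $\Phi_{Q,a}(x)=0$. Weak duality proves (a), and (E.13) gives (b). The multiplier is continuous in $a$, so $V_Q$ is differentiable at $\alpha$ and $G_Q$ is unambiguous. Taylor's theorem gives (d).

For (c), take $a=a'=\alpha$ and put $s=\|Q-P\|_{\mathcal F}+\|Q'-P\|_{\mathcal F}$. Then
$$
0=\Phi_{Q',\alpha}(x')=(Q'-Q)F(\cdot;x)+\{K+O(s)\}(x'-x).
$$
Replacing $F(\cdot;x)$ by $F(\cdot;x^*)$ costs $O(s\|Q'-Q\|_{\mathcal F})$. Solving for $x'-x$ gives (c). ∎

### Proof of part (i)

Validity is Theorem 2. Fix any sequence $Q=Q_n\in\mathcal Q_{n,T}$, and let $n$ be large. Put $\varepsilon=\|\widehat P_1-Q\|_{\mathcal F}$, so that $\mathbb E\varepsilon^2=O(1/n)$. Let
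$$
\mathcal E=\{\|\widehat P_0-Q\|_{\mathcal F}\le n^{-1/3},\ \varepsilon\le n^{-1/3}\}.
$$
By (E.12), $\mathbb P(\mathcal E^c)\le\mathfrak C\exp(-n^{7/30}/\mathfrak C)$.

**Step 1: the safeguards are inactive on $\mathcal E$.** We have $\|\widehat P_{-i}-\widehat P_1\|_{\mathcal F}\le\mathfrak C/n$. By Lemma 3(b), $\widetilde\theta$ and all the points $\theta(\widehat P_{-i},\alpha)$ lie within $\mathfrak Cn^{-1/3}$ of $\theta_Q$. As $\zeta=n^{-1/4}$, these points lie in $S$. The Lipschitz property gives
$$
\widehat P_{-i}\overline\ell_j\le Q\ell_j(\cdot,\theta_Q)+\mathfrak Cn^{-1/4}\le\alpha_j+u.
$$
Hence $\phi_i=1$ and $\pi_i=\theta(\widehat P_{-i},\alpha)$ for all $i$.

Lemma 3(b) also gives $\|\theta_i-\theta(\widehat P_1,\alpha)\|\le\mathfrak C/n$. Consequently
$$
U=\widehat P_1\ell\big(\cdot,\theta(\widehat P_1,\alpha)\big)-\alpha+O(1/n).
$$
By Lemma 3(a), $U_j=O(1/n)$ for $j\in J$, and $U_j\le0$ for $j\notin J$. Thus $|a_{0,j}-\alpha_j|\le\mathfrak Cn^{-4/5}$ for $j\in J$, and $a_{0,j}\ge\alpha_j$ for $j\notin J$.

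**Step 2: the cost of $\pi^{(2)}$.** Take $\rho=\min(\rho_0/2,\gamma/4)$. On $\mathcal E$, Assumption 2 holds with this $\rho$ and $\varepsilon$, by (E.4). The pair $(\widehat P_1,a)$ is admissible throughout the box. The forecast $r_a$ equals $a$ on $J$, and the multiplier $\lambda_Q$ vanishes outside $J$. By Lemma 3(b) and (d),
$$
\Gamma(a)=G_Q\big(\theta(\widehat P_1,a)\big)\le\mathfrak C\big(\varepsilon^2+n^{-8/5}+\|a-a_0\|_\infty^2\big).
$$
Theorem 3(ii) gives, on $\mathcal E$,
$$
\mathbb E\{C_Q(\pi^{(2)})\mid\mathcal D_0,\mathcal D_1\}-V_Q(\alpha)\le\frac{1-\delta}\delta\lambda_Q^\top U+\mathfrak C(\varepsilon^2+1/N).
$$
On $\mathcal E^c$, the same bound holds after adding $\mathfrak C/\delta$, because costs and $U$ are bounded. Since $\delta/N\le n^{-11/10}$,
$$
\delta\operatorname{Reg}_Q(\pi^{(2)})\le(1-\delta)\lambda_Q^\top\mathbb EU+O(n^{-11/10}). \tag{E.14}
$$

**Step 3: the bias cancels.** Each $\pi_i$ is independent of $Z_i$, so $\mathbb ER_Q(\pi^{(1)})=\alpha+\mathbb EU$. By (2),
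$$
\operatorname{Reg}_Q(\pi^{(1)})=\mathbb EG_Q(\pi^{(1)})-\lambda_Q^\top\mathbb EU.
$$
Multiply by $1-\delta$ and add (E.14). The terms in $\mathbb EU$ cancel, leaving
$$
\operatorname{Reg}_Q(\widehat\pi)\le\mathbb EG_Q(\pi^{(1)})+O(n^{-11/10}).
$$
On $\mathcal E$, Lemma 3(c) and (d) give, uniformly in $i$,
$$
G_Q(\theta_i)=\tfrac12\|(\widehat P_1-Q)\psi\|_H^2+o(1)(\varepsilon^2+1/n),
$$
where the $o(1)$ factor is bounded by a deterministic null sequence. Off $\mathcal E$, the gap is bounded. Hence
$$
\mathbb EG_Q(\pi^{(1)})=\frac{\operatorname{tr}(H\operatorname{Cov}_Q\psi)}{2n_1}+o(1/n).
$$
Finally, $n_1/n\to1$, and $\operatorname{Cov}_Q\psi\to\Sigma$ because $\psi$ is bounded. The sequence $Q_n$ was arbitrary, so (i) follows.

### Proof of part (ii)

We may assume $\Sigma\ne0$. Write $\psi=\Lambda s$ almost surely, where $s$ is a bounded vector function with $Ps=0$ and $Pss^\top=I$. Then $\Lambda\Lambda^\top=\Sigma$.

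For small $t$, define $dQ_t=(1+t^\top s)\,dP$. This family is differentiable in quadratic mean at $0$, with Fisher information $I$. Lemma 3(c) gives $\theta_{Q_t}=\theta^*+\Lambda t+O(\|t\|^2)$.

The local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11) applies to such a family and functional. It states that, for every estimator sequence and every bowl-shaped function $f$,
$$
\sup_{\mathcal H}\liminf_{n\to\infty}\max_{h\in\mathcal H}\mathbb E_{Q_{h/\sqrt n}}f\big(\sqrt n\,(\widehat\theta-\theta_{Q_{h/\sqrt n}})\big)\ge\int f\,d\mathcal N(0,\Sigma), \tag{E.15}
$$
where $\mathcal H$ ranges over finite sets. Randomized estimators are covered by attaching an independent uniform variable to each observation.

Take $f(y)=\min(\frac12\|y\|_H^2,q)$ for a fixed $q>0$. Fix $\mathcal H$, and let $Q=Q_{h/\sqrt n}$ with $h\in\mathcal H$. By Lemma 3(d):

- if $\|\theta-\theta_Q\|\le n^{-1/4}$, then $G_Q(\theta)=\{\frac12+o(1)\}\|\theta-\theta_Q\|_H^2$;
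- otherwise $nG_Q(\theta)\ge\sqrt n/\mathfrak C\ge q$ for large $n$.

Therefore $nG_Q(\theta)\ge\{1-o(1)\}f(\sqrt n(\theta-\theta_Q))$, uniformly on $\Theta$. Also $Q\in\mathcal Q_{n,T}$ whenever $T\ge\|h\|$.

Apply (E.15) and let $q\to\infty$. Its right side tends to $\frac12\operatorname{tr}(H\Sigma)$, which proves the first claim. For a valid procedure, (2) gives $\operatorname{Reg}_Q(\widehat\pi)\ge\mathbb E_QG_Q(\widehat\pi)$, which proves the second. ∎
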